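\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}
\def\hj{\mathcal{J}}
\def\hl{\mathcal{L}}
\def\hp{\mathcal{P}}

\begin{document}

\title{\bf\Large Sharp bounds on the maximum degree of intersecting families via projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family $\hf\subset\binom{[n]}{k}$ is intersecting if no two of its members are disjoint. Let $\varrho(\hf)$ be its maximum degree divided by its size. We extend the Hilton--Milner Theorem and Frankl's maximum degree theorem from stars to projective planes of every order, for large $k$ and $n\geq Ck$. In particular, we find the exact maximum of $|\hf|$ subject to $\varrho(\hf)<\frac{q+1}{q^2+q+1}$ whenever a plane of order $q$ exists. It follows that the conjecture of Frankl and Wang, that $|\hf|>\binom{n-3}{k-3}$ forces $\varrho(\hf)\geq\frac37$, has the sharp threshold $n\sim k^2/\ln\frac76$. The best previous sufficient condition was of order $k^5$. We also prove that the diversity of $\hf$ is at most $(4+o(1))\binom{n-4}{k-3}$ throughout the range $2k\leq n\leq 3k$.
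\end{abstract}

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$ and let $\binom{[n]}{k}$ denote the family of its $k$-element subsets. A family $\hf\subset\binom{[n]}{k}$ is {\it intersecting} if any two of its members meet, and it is a {\it star} if all of them share a point. We start with two classical results.

\begin{thm}[\cite{EKR,HM}]
Let $n>2k\geq4$ and let $\hf\subset\binom{[n]}{k}$ be intersecting. Then $|\hf|\leq\binom{n-1}{k-1}$. If $\hf$ is not a star, then
\[
|\hf|\leq\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1.
\]
\end{thm}

The {\it degree} of a point is the number of members containing it. Write $\Delta(\hf)$ for the maximum degree and put
\[
\varrho(\hf)=\Delta(\hf)/|\hf|,\qquad \gamma(\hf)=|\hf|-\Delta(\hf).
\]
The second quantity is the {\it diversity} of $\hf$. Let $\ha_r(n,k)$ consist of the $k$-sets that contain $1$ and meet $[2,r+1]$, together with the $k$-sets that contain $[2,r+1]$. Frankl's theorem, in its diversity form, reads as follows.

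\begin{thm}[\cite{F87,KZ}]\label{thm-frankl}
Let $n>2k$ and $3\leq r\leq k$. If $\hf\subset\binom{[n]}{k}$ is intersecting and $\gamma(\hf)\geq\gamma(\ha_r(n,k))$, then $|\hf|\leq|\ha_r(n,k)|$.
\end{thm}

The case $r=k$ is the Hilton--Milner bound, which gives the largest intersecting family with $\varrho(\hf)<1$. The same question with smaller bounds on $\varrho(\hf)$ goes back to Erd\H{o}s, Rothschild and Szemer\'edi (cf.\ \cite{F78}). For $n>n_0(k)$, work of Frankl \cite{F78} and F\"uredi \cite{Fu} shows that the order of magnitude of the answer changes at the ratios $\frac23,\frac37,\frac4{13},\ldots$ given by projective planes. For $n$ linear in $k$, Frankl and Wang \cite{FW} proved that $|\hf|\geq36\binom{n-3}{k-3}$ implies $\varrho(\hf)>\frac23-\frac kn$ if $n\geq24k$. For the Fano plane they proposed the following.

\begin{conj}[\cite{FW}]\label{conj-fw}
If $n>100k$ and $\hf\subset\binom{[n]}{k}$ is intersecting with $|\hf|>\binom{n-3}{k-3}$, then $\varrho(\hf)\geq\frac37$.
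\end{conj}

Huang, Liu, Lu and Wu \cite{HLLW} showed that no linear bound on $n$ suffices for this conclusion, while $n>7k^5$ does. We shall determine the threshold by proving an analogue of Theorem \ref{thm-frankl} for every projective plane.

Fix $t\geq2$ and put $v=t^2-t+1$. By a {\it $t$-plane} we mean the family of lines of a projective plane of order $t-1$. It has $v$ points and $v$ lines, and each line has $t$ points. The $2$-plane is the triangle. Define the {\it defect}
\[
\delta_t(\hf)=t|\hf|-v\Delta(\hf).
\]
It is positive exactly when $\varrho(\hf)<t/v$. For a $t$-plane $\hl$ on $V\subset[n]$ and an $r$-set $R\subset[n]\setminus V$, define
\begin{align*}
\hp_r(n,k)={}&\left\{P\in\binom{[n]}{k}\colon P\cap V\in\hl,\ P\cap R\neq\emptyset\right\}\\
&\cup\left\{P\in\binom{[n]}{k}\colon |P\cap V|\leq t,\ R\subset P\right\}.
\end{align*}
This family is intersecting and its size does not depend on the choice of $\hl$. In the range considered below its defect is
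\begin{align}\label{eq-defect}
\delta_t(\hp_r(n,k))=\sum_{i=0}^{t-1}(t-i)\binom vi\binom{n-v-r}{k-r-i}.
\end{align}
If we formally take $t=1$, then $\delta_t$ becomes $\gamma$ and $\hp_r(n,k)$ becomes $\ha_r(n,k)$. Our main result is the following.

\begin{thm}\label{thm-main}
Suppose that a $t$-plane exists. There are constants $r_0=r_0(t)$ and $C=C(t)$ such that the following holds for $r_0\leq r\leq k$ and $n\geq Ck$. If $\hf\subset\binom{[n]}{k}$ is intersecting and $\delta_t(\hf)\geq\delta_t(\hp_r(n,k))$, then
\begin{align}\label{ineq-main}
|\hf|\leq|\hp_r(n,k)|.
\end{align}
Equality holds only if $\hf=\hp_r(n,k)$ for some $t$-plane $\hl$ and some $R$.
\end{thm}

Since $\delta_t(\hf)=|\hf|(t-v\varrho(\hf))$, the same conclusions hold under the assumption $\varrho(\hf)\leq\varrho(\hp_r(n,k))$. The corresponding Hilton--Milner theorem needs an extra argument, because $\hp_k(n,k)$ has defect $t$ rather than $1$.

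\begin{thm}\label{thm-hm}
Let $t,r_0,C$ be as above, $k\geq r_0$ and $n\geq Ck$. The maximum size of an intersecting family $\hf\subset\binom{[n]}{k}$ with $\varrho(\hf)<t/v$ is
\begin{align}\label{eq-hm}
v\binom{n-v}{k-t}-v\binom{n-v-k}{k-t}+
\begin{cases}2,&t=2,\\ 1,&t\geq3.\end{cases}
\end{align}
\end{thm}

For $t=3$ the family $\hp_k(n,k)$ is the counterexample of \cite{HLLW}, which is therefore optimal. For $k\geq r_0$ and $n\geq Ck$, the implication in Conjecture \ref{conj-fw} holds if and only if
\[
7\binom{n-7}{k-3}-7\binom{n-k-7}{k-3}<\binom{n-3}{k-3}.
\]
We can also say by how much it fails below the threshold.

\begin{cor}\label{cor-threshold}
Suppose that a $t$-plane exists. Fix $0<\beta<v$ and $\varepsilon>0$, and put $\alpha=\ln\frac{v}{v-\beta}$. Let $\varrho_0$ be the minimum of $\varrho(\hf)$ over intersecting $\hf\subset\binom{[n]}{k}$ with $|\hf|>\beta\binom{n-t}{k-t}$. As $k$ and $x=n/k$ tend to infinity, the following hold.
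\begin{itemize}
\item[(i)] $\varrho_0\geq t/v$ for $n\geq(1+\varepsilon)k^2/\alpha$, and $\varrho_0<t/v$ for $n\leq(1-\varepsilon)k^2/\alpha$.
\item[(ii)] If $n=o(k^2)$, then $\varrho_0=t/v-x^{-(\alpha+o(1))x}$.
\end{itemize}
\end{cor}

Thus the threshold in Conjecture \ref{conj-fw} is $n\sim k^2/\ln\frac76\approx6.487k^2$.

The degree bounds in \cite{FW} were motivated by Katona's problem of maximizing $\gamma(\hf)$. After the papers \cite{LP,Ku,F20,FW}, Zhang \cite{Z} proved the sharp bound $\gamma(\hf)\leq\binom{n-3}{k-2}$ for $n\geq\max\{4k,6000\}$. Huang \cite{H} showed that the constant $4$ cannot be taken below $2+\sqrt3$. We do not close this gap. We do obtain a bound in the range $2k\leq n\leq3k$, where Kupavskii \cite{Ku} showed that the natural conjecture is false.

\begin{thm}\label{thm-div}
If $2k\leq n\leq3k$ and $\hf\subset\binom{[n]}{k}$ is intersecting, then, as $k\to\infty$,
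\[
\gamma(\hf)\leq(4+o(1))\binom{n-4}{k-3}.
\]
\end{thm}

This is asymptotically sharp for $n=2k$. For $n=3k$, Huang's family gives the constant $\frac{31}9$, whereas Theorem \ref{thm-frankl} and averaging give the upper bound $7$.

Let us collect the notation and the results used in the proofs. For $S\subset V\subset[n]$ put
\[
\hf(S,V)=\{F\setminus V\colon F\in\hf,\ F\cap V=S\}.
\]
Binomial coefficients with a negative lower index are zero.

\begin{thm}[Dinur and Friedgut \cite{DF}, cf.\ \cite{Ku}]\label{thm-df}
For every $t\geq1$ there are $j$ and $c$ with the following property. If $k>j$, $n>2k+j$ and $\hf\subset\binom{[n]}{k}$ is intersecting, then there are $J\subset[n]$ with $|J|\leq j$ and an intersecting family $\hj\subset2^J$ such that $F\cap J\in\hj$ for all but at most $c\binom{n-t-1}{k-t-1}$ members $F\in\hf$.
\end{thm}

\begin{thm}[F\"uredi \cite{Fu}]\label{thm-furedi}
Let $\hh$ be an intersecting family of sets of size at most $t$, where $t\geq2$, and suppose that $\hh$ contains no $t$-plane. Then its fractional matching number is at most $t-1$. That is, for any non-negative weights on $\hh$, the sets through some point carry at least $\frac1{t-1}$ of the total weight.
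\end{thm}

Two families are {\it cross-intersecting} if every member of one meets every member of the other. Let $m\geq a+b$ and let $\ha\subset\binom{[m]}{a}$, $\hb\subset\binom{[m]}{b}$ be such a pair. Considering a random pair of disjoint sets gives
\begin{align}\label{ineq-bip}
|\ha|\Big/\binom ma+|\hb|\Big/\binom mb\leq1.
\end{align}
By {\it Hilton's Lemma} \cite{Hi}, a form of the Kruskal--Katona Theorem, the lexicographic initial segments of sizes $|\ha|$ and $|\hb|$ are also cross-intersecting. We need one equality case of the Kruskal--Katona Theorem (see \cite{FG}). If $1\leq a<\ell\leq m$ and the members of a family of $\binom m\ell$ sets of size $\ell$ have at most $\binom ma$ subsets of size $a$ altogether, then the family consists of all $\ell$-subsets of an $m$-set.

Kupavskii \cite{Ku} combined Theorem \ref{thm-df} with such inequalities to bound the diversity, and we follow this scheme. The exact results come from Lemma \ref{lem-balance}, which bounds $|\hf|$ in terms of its smallest section on a line and is an equality for every $\hp_r(n,k)$.

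\section{Finding the plane}

In this section we show that a large intersecting family with $\varrho(\hf)\leq t/v$ is concentrated on a $t$-plane. A set of points is {\it blocking} if it meets every line. The next statement is well known.

\begin{fact}\label{fact-block}
In a $t$-plane every blocking set of size at most $t$ is a line. If $t\geq3$, then every blocking set of size $t+1$ contains a line.
\end{fact}

\begin{proof}
Let $S$ be a blocking set containing no line. Given a line $L$, choose a point of $L\setminus S$. The other $t-1$ lines through this point meet $S$ in distinct points, so $|S|\geq|S\cap L|+t-1\geq2$. Taking $L$ through two points of $S$ gives $|S|\geq t+1$.

If $|S|=t+1$, then every line meets $S$ in at most two points. Hence each of the $t$ lines through a point of $S$ contains exactly one further point of $S$. So every line meets $S$ exactly twice and $v=\binom{t+1}2$, which forces $t=2$.
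\end{proof}

In Sections 2--4 we use the notation
\[
N=n-v,\quad a=k-t,\quad M=\binom{n-t-1}{a-1},\quad Q_s=\binom Na-\binom{N-s}{a},\quad \eta=\frac{k}{N-2k}.
\]
With $j,c$ from Theorem \ref{thm-df}, put $c_1=c+2^j$ and $\kappa=v(c_1+t+2)$. Fix an integer $r_0>\max\{j,2\kappa\}$. In particular $r_0>2v$. Then choose $C$ so large that $k\geq r_0$ and $n\geq Ck$ imply $n>2k+j$ and
\begin{align}\label{ineq-const}
0<\eta\leq\frac1{2^{v+3}(v+t+1)},\qquad \binom{N-r_0}{a-1}\geq\frac M2.
\end{align}
From now on $r_0\leq r\leq k$ and $n\geq Ck$. Since $Q_s=\sum_{i=1}^s\binom{N-i}{a-1}$, we have
\begin{align}\label{ineq-Q}
Q_{t+2}\leq(t+2)M,\qquad Q_r\geq r_0M/2\geq\kappa M.
\end{align}

In $\hp_r(n,k)$ all points of $V$ have the same degree, which is at least $tQ_r\geq r_0M$. Any other point has degree at most $v\binom{N-1}{a-1}+\binom{n-r}{k-r}\leq(v+1)M$. Thus every point of $V$ has maximum degree, and \eqref{eq-defect} follows by summing $t-|P\cap V|$ over $P\in\hp_r(n,k)$.

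\begin{prop}\label{prop-plane}
Let $\hf\subset\binom{[n]}{k}$ be intersecting with $\varrho(\hf)\leq t/v$ and $|\hf|\geq\kappa M$. Then there is a $t$-plane $\hl$ on some $V\subset[n]$ such that $|\hf(L,V)|\geq Q_{t+2}$ for all $L\in\hl$.
\end{prop}

\begin{proof}
Take $J$ and $\hj$ from Theorem \ref{thm-df}, and let $\hh=\{H\in\hj\colon|H|\leq t\}$. At most $2^jM$ of the $k$-sets have more than $t$ points in $J$. Hence $F\cap J\in\hh$ for all but at most $c_1M$ members of $\hf$. By assumption,
\begin{align}\label{ineq-delta}
(t-1)\Delta(\hf)\leq\frac{t(t-1)}{v}|\hf|=|\hf|-\frac{|\hf|}{v}.
\end{align}
If $\hh$ contains no $t$-plane, then Theorem \ref{thm-furedi} yields $(t-1)\Delta(\hf)\geq|\hf|-c_1M$. This contradicts \eqref{ineq-delta}, as $\kappa>vc_1$.

So $\hh$ contains a $t$-plane $\hl$ on a set $V$, and $\hh=\hl$ by Fact \ref{fact-block}. Fix $L\in\hl$. The set $V\setminus L$ has $(t-1)^2$ points, and every other line contains $t-1$ of them. Summing their degrees gives
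\[
(t-1)^2\Delta(\hf)\geq(t-1)\big(|\hf|-c_1M-|\hf(L,V)|\big).
\]
By \eqref{ineq-delta} and \eqref{ineq-Q}, $|\hf(L,V)|\geq|\hf|/v-c_1M\geq(t+2)M\geq Q_{t+2}$.
\end{proof}

We need an exact version of the last count.

\begin{lem}\label{lem-balance}
Let $\hl$ be a $t$-plane on $V$, let $L\in\hl$ and $\hf\subset\binom{[n]}{k}$. For $S\subset V$ put $y_S=|\hf(S,V)|$ and
\[
w_S=1+t-|S|-\frac{|S\setminus L|}{t-1}.
\]
Then
\begin{align}
\delta_t(\hf)&\leq\sum_{S\subset V}(t-|S|)y_S,\label{ineq-all}\\
|\hf|+t^2\delta_t(\hf)&\leq v\sum_{S\subset V}w_Sy_S.\label{ineq-balance}
\end{align}
Both are equalities if every point of $V$ has maximum degree.
\end{lem}

\begin{proof}
Summing the degrees over $V$ gives $\sum_S|S|y_S\leq v\Delta(\hf)$, which is \eqref{ineq-all}. Summing over $V\setminus L$ gives
\[
\frac v{t-1}\sum_S|S\setminus L|\,y_S\leq(t-1)v\Delta(\hf)=(v-1)|\hf|-(t-1)\delta_t(\hf).
\]
Equivalently,
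\[
|\hf|+(t-1)\delta_t(\hf)\leq v\sum_S\left(1-\frac{|S\setminus L|}{t-1}\right)y_S.
\]
Now add $v$ times \eqref{ineq-all} and use $v+t-1=t^2$.
\end{proof}

Note that $w_L=1$ and $w_{L'}=0$ for all other lines $L'$. Moreover,
\begin{align}\label{ineq-w}
0\leq w_S\leq t+1\ \ (|S|<t),\qquad |w_S|\leq1\ \ (|S|=t),\qquad w_S\leq0\ \ (|S|>t).
\end{align}

\section{Three inequalities for cross-intersecting families}

In this section we compare the gain in one section of $\hf$ with the loss in another. The method of applying \eqref{ineq-bip} to pieces of lexicographic families is that of Kupavskii and Zakharov \cite{KZ}. Put
\[
E=\binom{N-r-3}{a-1},\qquad K=\binom{N-r}{a}\Big/\binom{N-r}{k-r}\geq1.
\]
Since $3k/(N-r)\leq3\eta\leq\frac12$, we have
\begin{align}\label{ineq-E}
\binom{N-r}{a-1}\leq2E.
\end{align}

\begin{lem}\label{lem-cross}
Let $a\leq b\leq k$ and let $\ha\subset\binom{[N]}{a}$, $\hb\subset\binom{[N]}{b}$ be cross-intersecting. Write $|\ha|=Q_r-e$ and $|\hb|=\binom{N-r}{b-r}+z$.
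\begin{itemize}
\item[(i)] If $e\geq0$ and $|\ha|\geq Q_{t+2}$, then $z\leq\eta e$.
\item[(ii)] If $0\leq e\leq E$, then $z\leq4\eta e/K$.
\item[(iii)] If $e\leq0$, then $z\leq0$. If also $b=k$, then $|e|\leq K|z|$.
\end{itemize}
\end{lem}

\begin{proof}
By Hilton's Lemma we may assume that both families are lexicographic initial segments. If $|\ha|\geq Q_s$, then $\ha$ contains all $a$-sets meeting $[s]$, and so every member of $\hb$ contains $[s]$.

(i) Choose $s$ with $t+3\leq s\leq r$ and $Q_{s-1}\leq|\ha|\leq Q_s$. The families
\[
\ha(\{s\},[s])\subset\binom{[s+1,N]}{a-1},\qquad \hb([s-1],[s])\subset\binom{[s+1,N]}{b-s+1}
\]
are cross-intersecting, and the first one misses exactly $Q_s-|\ha|$ sets. For $t+3\leq i\leq r$ we have $b-i+1\leq a-2$, whence
\[
\binom{N-i}{b-i+1}\leq\binom{N-i}{a-2}\leq\eta\binom{N-i}{a-1}=\eta(Q_i-Q_{i-1}).
\]
Therefore \eqref{ineq-bip} gives $|\hb|-\binom{N-s}{b-s}\leq\eta(Q_s-|\ha|)$. Also
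\[
\binom{N-s}{b-s}-\binom{N-r}{b-r}=\sum_{i=s+1}^r\binom{N-i}{b-i+1}\leq\eta(Q_r-Q_s).
\]
Adding the two estimates proves (i).

(ii) Consider the same two families with $s=r$. The first contains all $(a-1)$-sets meeting $[r+1,r+3]$, so every member of the second contains these three points. Put $m=N-r$. Applying \eqref{ineq-bip} on $[r+4,N]$ yields
\[
z\leq\frac eE\binom{m-3}{b-r-2}\leq\frac eE\cdot\frac{k^2}{m^2}\binom m{k-r}.
\]
By \eqref{ineq-E} and $a\geq k/2$ we have $\binom ma=\frac ma\binom{m-1}{a-1}\leq4mE/k$. Hence $Kz\leq4ek/m\leq4\eta e$.

(iii) Every member of $\hb$ contains $[r]$, so $z\leq0$. For $b=k$, apply \eqref{ineq-bip} to $\ha(\emptyset,[r])$ and $\hb([r],[r])$. This gives $|e|/\binom{N-r}{a}\leq|z|/\binom{N-r}{k-r}$.
\end{proof}

\section{Conditions guaranteeing a large maximum degree}

In this section we prove Theorems \ref{thm-main} and \ref{thm-hm}. The two proofs begin in the same way. Suppose that $\hf$ is intersecting, $\delta_t(\hf)>0$ and $|\hf|\geq|\hp_r(n,k)|$. By \eqref{ineq-Q}, Proposition \ref{prop-plane} provides a $t$-plane $\hl$ on a set $V$. Let $\hp$ be a copy of $\hp_r(n,k)$ built on this plane, and put
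\[
z_S=|\hf(S,V)|-|\hp(S,V)|\qquad(S\subset V).
\]
Choose a line $L$ minimizing $|\hf(L,V)|$ and set $e=-z_L=Q_r-|\hf(L,V)|$.

Call $S\subset V$ {\it small} if $|S|\leq t$ and $S\notin\hl$. For such a set $|\hp(S,V)|=\binom{N-r}{k-|S|-r}$. By Fact \ref{fact-block} it misses some line $L'$. Then $\hf(S,V)$ and $\hf(L',V)$ are cross-intersecting, and $|\hf(L',V)|\geq Q_r-e\geq Q_{t+2}$. Passing to a subfamily of $\hf(L',V)$, we may apply Lemma \ref{lem-cross} with this $e$ and with $z=z_S$.

Subtracting from \eqref{ineq-balance} the corresponding equality for $\hp$, and using \eqref{ineq-w}, we obtain
\begin{align}\label{ineq-key}
|\hf|-|\hp|+t^2\big(\delta_t(\hf)-\delta_t(\hp)\big)\leq v\Big(-e+\sum_{S\text{ small}}w_Sz_S\Big).
\end{align}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Assume that $|\hf|\geq|\hp|$ and $\delta_t(\hf)\geq\delta_t(\hp)$. We distinguish two cases.

\vspace{5pt}
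{\noindent\bf Case 1.} $e>E$.
\vspace{5pt}

By Lemma \ref{lem-cross}(i), $z_S\leq\eta e$ for every small $S$. If moreover $|S|=t$, then \eqref{ineq-E} gives
\[
-z_S\leq\binom{N-r}{a-r}\leq\eta\binom{N-r}{a-1}\leq2\eta e.
\]
So $w_Sz_S\leq(t+1)\eta e$ for all small $S$, by \eqref{ineq-w}. In view of \eqref{ineq-const}, the right-hand side of \eqref{ineq-key} is at most $-ve/2$. The left-hand side is non-negative, a contradiction.

\vspace{5pt}
{\noindent\bf Case 2.} $e\leq E$.
\vspace{5pt}

Put $\xi=4\eta\max\{e,0\}/K$. By Lemma \ref{lem-cross}(ii) and (iii), $z_S\leq\xi$ for every small $S$. Subtracting from \eqref{ineq-all} the equality for $\hp$ gives
\[
\sum_{|S|>t}(|S|-t)z_S\leq\sum_{|S|<t}(t-|S|)z_S.
\]
All terms on the left are non-negative. Consequently
\[
\sum_{|S|>t}z_S\leq2^vt\xi,\qquad -z_\emptyset\leq2^v\xi.
\]
Let $L'$ be any line. If $z_{L'}\geq0$, we can apply Lemma \ref{lem-cross}(iii) to $\hf(L',V)$ and $\hf(\emptyset,V)$. Thus $z_{L'}\leq2^vK\xi$ in any case. For $e>0$, summing all these estimates yields
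\[
|\hf|-|\hp|\leq-e+2^v(vK+t+1)\xi\leq-e+2^{v+2}(v+t+1)\eta e<0,
\]
a contradiction. Hence $\xi=0$, and $z_S\leq0$ for all $S\subset V$. This proves \eqref{ineq-main} and shows that all $z_S$ vanish.

It remains to identify $\hf$. The complements in $[n]\setminus V$ of the members of $\hf(\emptyset,V)$ are $\binom{N-r}{N-k}$ sets of size $N-k$. None of their $a$-subsets belongs to $\hf(L,V)$, so there are at most $\binom{N-r}{a}$ such subsets. By the equality case of the Kruskal--Katona Theorem, $\hf(\emptyset,V)$ consists of all $k$-subsets of $[n]\setminus V$ containing some $r$-set $R$. Then for each line $L'$, the family $\hf(L',V)$ consists of the $Q_r$ sets of size $a$ that meet $R$. This forces every member of $\hf(S,V)$ to contain $R$ whenever $S$ is small. Since $\hf(S,V)=\emptyset$ for $|S|>t$, the family $\hf$ is contained in the copy of $\hp_r(n,k)$ defined by $\hl$ and $R$. The two have the same size and are therefore equal.
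\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hm}]
Let $r=k$ and $Q=Q_k$. The family $\hp_k(n,k)$ has size $vQ+1$ and defect $t$. For $t=2$ we may add one $k$-set that contains $V$ and meets $R$. The resulting family has size $3Q+2$ and maximum degree $2Q+1$. So \eqref{eq-hm} is attained.

Now let $\delta_t(\hf)\geq1$ and $|\hf|\geq|\hp|$. Suppose first that $z_S\geq1$ for some small $S$. By Lemma \ref{lem-cross}(iii) and (i), $e\geq1/\eta$. Since $r=k$, we have $z_S\geq0$ for all small sets of size $t$. Therefore $w_Sz_S\leq(t+1)\eta e$ for every small $S$, and \eqref{ineq-key} and \eqref{ineq-const} give
\[
|\hf|-|\hp|\leq t^3-ve/2<0,
\]
a contradiction.

Hence $|\hf(\emptyset,V)|\leq1$ and $\hf(S,V)=\emptyset$ for all other small $S$. Let $\hg=\{F\in\hf\colon|F\cap V|>t\}$. By \eqref{ineq-all},
\begin{align}\label{ineq-G}
|\hf(\emptyset,V)|=1,\qquad \sum_{G\in\hg}(|G\cap V|-t)\leq t-1.
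\end{align}
The first relation implies $|\hf(L',V)|\leq Q$ for all lines $L'$. So $|\hf|\leq vQ+t$, which settles the case $t=2$.

Let $t\geq3$ and suppose that $|\hf|=vQ+i$ with $2\leq i\leq t$. Summing the degrees over $V$ and using $\delta_t(\hf)>0$, we get
\[
tvQ<t(|\hf|-1)\leq v\Delta(\hf)<tvQ+ti.
\]
As $t(t-1)<v$ and $t^2<2v$, it follows that $i=t$ and $\Delta(\hf)=tQ+1$. Then $|\hf(L',V)|=Q$ for every line $L'$ and $|\hg|=t-1\geq2$. By \eqref{ineq-G}, $|G\cap V|=t+1$ for all $G\in\hg$. Fewer than $Q$ of the $a$-subsets of $[n]\setminus V$ meet $G\setminus V$, so $G\cap V$ is blocking. By Fact \ref{fact-block} it contains a line. Thus two members of $\hg$ share a point of $V$. This point has degree at least $tQ+2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-threshold}]
Put $T=\binom{n-t}{k-t}$. Then $\binom Na=(1-o(1))T$ and $M=o(T)$. Uniformly for $r_0\leq r\leq k$ we have $\binom{N-r}{a}/\binom Na=\exp(-(1+o(1))r/x)$ and $0\leq|\hp_r(n,k)|-vQ_r\leq M$. Hence
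\begin{align}\label{eq-size}
|\hp_r(n,k)|=\big(v-v\exp(-r/x)+o(1)\big)T.
\end{align}
Since $v-v\exp(-\alpha)=\beta$, part (i) follows from Theorem \ref{thm-hm} and the case $r=k$ of \eqref{eq-size}.

For (ii), fix $\alpha'>0$ and let $r=\lceil\alpha'x\rceil$. Then $r\to\infty$ and $r=o(k)$. By \eqref{eq-defect}, the defect of $\hp_r(n,k)$ lies between $t\binom{N-r}{k-r}$ and $t\binom{n-r}{k-r}$. It therefore equals $x^{-(\alpha'+o(1))x}T$. Recall that
\[
\frac tv-\varrho(\hf)=\frac{\delta_t(\hf)}{v|\hf|}.
\]
If $\alpha'>\alpha$, then $|\hp_r(n,k)|>\beta T$ by \eqref{eq-size}, and this family shows that $t/v-\varrho_0\geq x^{-(\alpha'+o(1))x}$. If $\alpha'<\alpha$, then $|\hf|>\beta T$ implies $|\hf|>|\hp_r(n,k)|$. Theorem \ref{thm-main} then gives $\delta_t(\hf)<\delta_t(\hp_r(n,k))$, so $t/v-\varrho_0\leq x^{-(\alpha'+o(1))x}$. Letting $\alpha'\to\alpha$ completes the proof.
\end{proof}

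\section{The maximum diversity for $2k\leq n\leq3k$}

In this section, which is independent of the previous ones, we prove Theorem \ref{thm-div}. We use biased Fourier analysis, for which we refer to \cite{OD}.

Let $\hg\subset2^{[n]}$ be a non-empty intersecting family that is closed under taking supersets, and let $f$ be its indicator function. For $0<z\leq\frac12$, let $\mu(z)$ be the probability that a random set, containing each point independently with probability $z$, belongs to $\hg$. Let $\hat f_z(S)$ be the coefficient of $f$ at the orthonormal basis function $\prod_{i\in S}\frac{x_i-z}{\sqrt{z(1-z)}}$. Put
\[
\lambda=\frac z{1-z},\qquad u_z(S)=\frac{\lambda^{|S|/2}\hat f_z(S)}{\mu(z)},\qquad W=\frac{\lambda^3}{(1+\lambda)\mu(z)}+\lambda(1-\lambda).
\]
If $I_i(z)$ is the influence of $i$, then $u_z(\{i\})=zI_i(z)/\mu(z)\geq0$. By the Margulis--Russo formula these numbers add up to $z\mu'(z)/\mu(z)$.

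Fix $p<\frac12$ and let $\lambda_0,W_0$ be the values of $\lambda,W$ at $z=p$. Put $\theta=\max_iu_p(\{i\})$. At bias $p$, the probability of $\hg$ conditioned on avoiding $i$ is $\mu(p)-pI_i(p)$. Its minimum over $i$ is
\[
d=(1-\theta)\mu(p).
\]
The idea of the next lemma is due to Zhang \cite[Claim 2.2]{Z}, who compares two layers by cancelling the second level and applying the Cauchy--Schwarz inequality to the higher levels. We need a version for arbitrary $p$.

\begin{lem}\label{lem-two}
We have $W_0\geq\lambda_0$, and for $p<z\leq\frac12$,
\begin{align}\label{ineq-two}
\theta\,\frac{z\mu'(z)}{\mu(z)}\geq\frac{W-\sqrt{W_0W}}{\lambda-\sqrt{\lambda_0\lambda}}
=\frac{W-W_0}{\lambda-\lambda_0}\cdot\frac{1+\sqrt{\lambda_0/\lambda}}{1+\sqrt{W_0/W}}.
\end{align}
\end{lem}

\begin{proof}
Let $0<y\leq z\leq\frac12$. Random sets $Y,Z$ of biases $y,z$ can be coupled, independently over the points, so that $Y\subset Z$, or so that $Y\cap Z=\emptyset$. The expectation of $f(Y)f(Z)$ is $\mu(y)$ in the first case and $0$ in the second. Expanding gives
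\begin{align}\label{eq-couplings}
\sum_S\lambda^{-|S|}u_y(S)u_z(S)=\frac1{\mu(z)},\qquad \sum_S(-1)^{|S|}u_y(S)u_z(S)=0.
\end{align}
Put $c_m(\lambda)=(\lambda^{3-m}-(-1)^m\lambda)/(1+\lambda)$. Since $u_y(\emptyset)=u_z(\emptyset)=1$, a linear combination of these identities reads
\begin{align}\label{eq-W}
\sum_{S\neq\emptyset}c_{|S|}(\lambda)u_y(S)u_z(S)=W.
\end{align}
Here $c_1=\lambda$ and $c_2=0$. For $m\geq3$ the function $c_m$ is non-negative and non-increasing on $(0,1]$, and $c_m\geq1$ if $m$ is odd. By \eqref{eq-couplings}, $\sum_{|S|\text{ odd}}u_p(S)^2\geq1$. So \eqref{eq-W} with $y=z=p$ gives $W_0\geq\lambda_0$.

Let $\mathbf u=(u_p(\{i\}))_i$ and $\mathbf u'=(u_z(\{i\}))_i$. We use \eqref{eq-W} for the pairs $(p,z)$, $(p,p)$ and $(z,z)$. The Cauchy--Schwarz inequality for the terms with $|S|\geq3$ yields
\begin{align*}
W-\lambda\langle\mathbf u,\mathbf u'\rangle&\leq\sqrt{(W_0-\lambda_0\|\mathbf u\|^2)(W-\lambda\|\mathbf u'\|^2)}\\
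&\leq\sqrt{W_0W}-\sqrt{\lambda_0\lambda}\,\|\mathbf u\|\|\mathbf u'\|\leq\sqrt{W_0W}-\sqrt{\lambda_0\lambda}\,\langle\mathbf u,\mathbf u'\rangle.
\end{align*}
Since $\langle\mathbf u,\mathbf u'\rangle\leq\theta z\mu'(z)/\mu(z)$, this proves \eqref{ineq-two}.
\end{proof}

\begin{prop}\label{prop-biased}
If $\frac13\leq p<\frac12$, then $d\leq4p^3$.
\end{prop}

\begin{proof}
We have $\frac12\leq\lambda_0<1$. Expressing $p$ and $\mu(p)$ through $\lambda_0$ and $W_0$, we see that $d\leq4p^3$ is equivalent to
\begin{align}\label{ineq-goal}
\theta(1+\lambda_0)^2+3(1-\lambda_0)^2\geq4(1-W_0).
\end{align}
So we may assume that $\lambda_0\leq W_0<1$. Choose $s\in(0,1]$ such that $W_0=\lambda_0/h_0$, where $h=\lambda+s(1-\lambda)$ and $h_0$ is the value of $h$ at $z=p$. We compare $\mu$ with
\[
\nu(z)=\frac{\lambda^2h}{(1+\lambda)(1-(1-\lambda)h)}.
\]
Note that $\mu(z)=\nu(z)$ if and only if $W=\lambda/h$. In particular $\mu(p)=\nu(p)$. Also $\mu(\frac12)\leq\frac12=\nu(\frac12)$. Using $z\frac{d}{dz}=\lambda(1+\lambda)\frac{d}{d\lambda}$, we compute
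\begin{align*}
h\,\frac{z\nu'(z)}{\nu(z)}&=h(2+\lambda)+\lambda(1+\lambda)\frac{1-s-h^2}{1-(1-\lambda)h}\\
&=3-2s+\frac{(1-s)(4s-3)(1-\lambda)^2}{\lambda+(1-s)(1-\lambda)^2}.
\end{align*}
As $(1-s)(4s-3)\leq\frac1{16}$, this is at most $\Lambda:=3-2s+\frac1{32}$ for $\frac12\leq\lambda\leq1$. We claim that
\begin{align}\label{ineq-theta}
\theta\geq\frac{0.85s}{\Lambda h_0}.
\end{align}

Suppose first that $\mu'(p)>\nu'(p)$. Let $z\in(p,\frac12]$ be the first point at which $\mu$ and $\nu$ agree again. Then $\mu'(z)\leq\nu'(z)$, and
\[
\frac{W-W_0}{\lambda-\lambda_0}=\frac{s}{hh_0}>0.
\]
The last factor in \eqref{ineq-two} is at least $(1+\sqrt{1/2})/2>0.85$. Hence $\theta\Lambda/h\geq0.85s/(hh_0)$, as claimed.

If $\mu'(p)\leq\nu'(p)$, then at $z=p$ the derivative of $W$ with respect to $\lambda$ is at least that of $\lambda/h$, namely $s/h_0^2$. Letting $z$ decrease to $p$ in \eqref{ineq-two} gives $\theta\Lambda/h_0\geq s/h_0^2$, and \eqref{ineq-theta} follows again.

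Since $1+\lambda_0\geq\frac32$ and $h_0\geq\frac{1+s}2$, we have
\[
3\cdot0.85(1+\lambda_0)^2h_0\geq2.85(1+s)\geq4s\Lambda.
\]
The last inequality holds because $8s^2-9.275s+2.85$ has negative discriminant. By \eqref{ineq-theta} and the inequality of arithmetic and geometric means, the left-hand side of \eqref{ineq-goal} is at least
\[
\frac{2(1-\lambda_0)}{h_0}\sqrt{\frac{3\cdot0.85(1+\lambda_0)^2h_0\,s}{\Lambda}}\geq\frac{4s(1-\lambda_0)}{h_0}=4(1-W_0).
\]
This proves \eqref{ineq-goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-div}]
We may assume that $\hf\neq\emptyset$. Put $g=\gamma(\hf)/\binom{n-1}{k}$ and $p=\frac k{n-1}+n^{-1/3}$. Since $\binom{n-4}{k-3}=(1+o(1))p^3\binom{n-1}{k}$, it suffices to show that $g\leq(4+o(1))p^3$. By averaging and the Erd\H{o}s--Ko--Rado Theorem, $g\leq|\hf|/\binom nk\leq\frac12$. This settles the case $p\geq\frac12$.

Let $p<\frac12$ and let $\hg$ consist of all supersets of members of $\hf$. For every $i$ and every $\ell\geq k$, at least a proportion $g$ of the $\ell$-subsets of $[n]\setminus\{i\}$ belong to $\hg$. By Chebyshev's inequality, a random subset of $[n]\setminus\{i\}$ of bias $p$ has at least $k$ elements with probability $1-o(1)$. Thus $d\geq(1-o(1))g$, and Proposition \ref{prop-biased} completes the proof.
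\end{proof}

\section{Concluding remarks}

We have shown that the theorems of Hilton--Milner and Frankl are the case $t=1$ of results that hold for every $t$-plane. If no $t$-plane exists, then Proposition \ref{prop-plane} shows that $\varrho(\hf)\leq t/v$ already forces $|\hf|<\kappa\binom{n-t-1}{k-t-1}$ for $k\geq r_0$ and $n\geq Ck$. The constants $r_0$ and $C$ depend on Theorem \ref{thm-df}, and it would be desirable to have explicit values, at least for $t=3$.

For the maximum diversity, the range $3k<n<4k$ is covered neither by Theorem \ref{thm-div} nor by \cite{Z}. We expect that Huang's six-point construction marks the true threshold.

\begin{conj}
If $k$ is sufficiently large, $n\geq(2+\sqrt3)k$ and $\hf\subset\binom{[n]}{k}$ is intersecting, then $\gamma(\hf)\leq\binom{n-3}{k-2}$.
\end{conj}

\end{document}
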